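# A short proof of arithmetic regularity for almost stable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girón proved that a subset of a finite group inducing few half-graphs is very close to a union of cosets of a normal subgroup of bounded index. His proof develops local stability theory modulo an ideal. We prove the same theorem from scratch, using one induction on the height of the half-graph and elementary counting. In an independent final section, the same induction gives his Cantor–Bendixson theorem with a smaller bound.

## 1. Introduction

A *half-graph of height $k$* in a bipartite graph $(U,V,E)$ is a tuple $(a_1,b_1,\dots,a_k,b_k)\in(U\times V)^k$ such that $(a_i,b_j)\in E$ if and only if $i\le j$. Let $\mathcal H_k(E)$ be the set of these tuples. For a subset $A$ of a group $G$, put
$$\operatorname{Cay}(G,A)=\{(g,h)\in G\times G: g^{-1}h\in A\}.$$

**Theorem A** (Girón [6, Theorem A]). *For every $k\ge1$ and $\varepsilon>0$ there is an $n$ with the following property. If $G$ is a finite group and $A\subseteq G$ satisfies*
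$$|\mathcal H_k(\operatorname{Cay}(G,A))|<|G|^{2k}/n,$$
*then there are a normal subgroup $H$ of index at most $n$ and a union $B$ of cosets of $H$ such that $|A\triangle B|<\varepsilon|H|$.*

### Previous work

For sets with no half-graph of height $k$, Terry and Wolf proved arithmetic regularity in $\mathbb F_p^n$ [12] and in finite abelian groups [13]. Conant, Pillay and Terry [4] treated all finite groups using stable group theory. Conant [3] gave a finitary, quantitative proof using Haussler's packing lemma, $\varepsilon$-nets and Ramsey's theorem. For sets with few half-graphs, Terry and Wolf [14] proved a version in abelian groups.

The only earlier proof of Theorem A that I know is Girón's. It passes to an ultraproduct and proves stationarity and definability for wide types. It then bounds the Cantor–Bendixson rank of a type space using Hodges's tree theorem [7, Lemma 6.7.9]. Finally, it develops generic sets and proves that stabilizers are definable.

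### What is new

Sections 2 and 3 give a complete elementary proof of Theorem A. They use no model theory, ultraproducts, trees, Ramsey theory or VC-theory, and they rely on no cited result. Like Girón's proof, the argument is by contradiction and supplies no explicit $n$.

The new step is the direct proof of Lemma 1, which finds a large set of vertices with almost identical neighbourhoods. Statements of this kind are known: see Terry and Wolf [15, Lemma 6.14], Coregliano and Malliaris [5], and the "perfect sets" of Chernikov and Towsner [2]. The usual route, going back to Malliaris and Shelah [9], builds a binary tree and extracts a half-graph from it. We keep one idea from Hodges's extraction argument, splitting along the neighbourhood of a single vertex, and apply it to the graph itself.

The use of approximate stabilizers and majority rounding in Section 3 follows Alon, Fox and Zhao [1] and Conant [3]. The bound on word length used there is folklore.

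Section 4 is not needed for Theorem A. It applies the same splitting to Girón's main model-theoretic result, his Theorem C, and lowers the rank bound from $2^{k+1}-3$ to $2^k-2$.

## 2. Many vertices with almost the same neighbourhood

Let $(U,V,E)$ be a finite bipartite graph with nonempty sides. Write $N(v)$ for the neighbourhood of a vertex $v$. Write $\mu$ for the uniform probability measure on $U$, on $V$, or on any product of copies of them.

A *$k$-ladder* is a tuple
$$(a_0,b_1,a_1,\dots,b_k,a_k),\qquad a_i\in U,\quad b_j\in V,$$
such that $(a_i,b_j)\in E$ if and only if $i<j$. Thus each $a_i$ is adjacent to exactly those $b_j$ that come after it. Two facts are immediate:

* Deleting the last entry of a $k$-ladder leaves a half-graph of height $k$.
* The ladders of the complementary graph $(U\times V)\setminus E$ are the ladders of $E$ read backwards.

For $X\subseteq U$ and $Y\subseteq V$, let $\ell_k(X,Y)$ be the number of $k$-ladders with all $a_i\in X$ and all $b_j\in Y$, divided by $|U|^{k+1}|V|^k$. In particular, $\ell_0(X,Y)=\mu(X)$. For nonempty $X$, put
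$$\operatorname{diam}_Y(X)=\max_{x,x'\in X}\mu\big((N(x)\triangle N(x'))\cap Y\big).$$

We work with a sequence of graphs indexed by $n$, and suppress the index. Sets and vertices may depend on $n$, but $k$ is fixed. A set is *large* if its measure is bounded below by a positive constant independent of $n$. Largeness and $o(1)$ estimates are preserved on passing to a subsequence.

**Lemma 1.** *Suppose that $X$ is large and $\ell_k(X,Y)=o(1)$. Then, along a subsequence, there is a large $X'\subseteq X$ with $\operatorname{diam}_Y(X')=o(1)$.*

*Proof.* We use induction on $k$. For $k=0$ the hypotheses contradict each other, so let $k\ge1$.

For $a\in X$, add the number of $k$-ladders in $(X,Y)$ that begin with $a$ to the number that end with $a$, and divide by $|U|^k|V|^k$. Call the result $\lambda(a)$. Its average over $X$ is $2\ell_k(X,Y)/\mu(X)$, so we can fix $a\in X$ with $\lambda(a)=o(1)$. Split $Y$ into
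$$Y^+=Y\cap N(a),\qquad Y^-=Y\setminus N(a).$$

**Claim.** *For either sign, every large $Z\subseteq X$ has, along a subsequence, a large subset $Z'$ with $\operatorname{diam}_{Y^\pm}(Z')=o(1)$.*

The lemma follows by applying the claim first to $X$ with the sign $+$, and then to the resulting subset with the sign $-$, because
$$\operatorname{diam}_Y\le\operatorname{diam}_{Y^+}+\operatorname{diam}_{Y^-}.$$

Complementing the graph preserves diameters, $\ell_k$ and $\lambda(a)$, and interchanges $Y^+$ and $Y^-$. So it suffices to prove the claim for $Y^+$. Let
$$\theta=\mu\big((Z\times Y^+)\setminus E\big).$$
After passing to a subsequence, we are in one of two cases.

*Case 1: $\theta=o(1)$.* By Markov's inequality, at least half of the vertices $z\in Z$ satisfy $\mu(Y^+\setminus N(z))\le2\theta/\mu(Z)$. They form a large set $Z'$ with $\operatorname{diam}_{Y^+}(Z')\le4\theta/\mu(Z)=o(1)$.

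*Case 2: $\theta\ge2c$ for a constant $c>0$.* Put
$$Z_b=Z\setminus N(b),\qquad W=\{b\in Y^+:\mu(Z_b)\ge c\}.$$
Since $\theta\le\mu(W)+c$, we have $\mu(W)\ge c$.

Let $b\in W$. The vertex $a$ is adjacent to all of $Y^+$, and $b$ is adjacent to none of $Z_b$. So writing $a,b$ in front of a $(k-1)$-ladder in $(Z_b,Y^+)$ gives a $k$-ladder in $(X,Y)$ that begins with $a$. Therefore
$$\frac1{|V|}\sum_{b\in W}\ell_{k-1}(Z_b,Y^+)\le\lambda(a).$$
Hence some $b\in W$ has $\ell_{k-1}(Z_b,Y^+)\le\lambda(a)/c=o(1)$. The set $Z_b$ is large, so the induction hypothesis for $(Z_b,Y^+)$ provides $Z'$. ∎

## 3. Proof of Theorem A

Suppose that the theorem fails for some $k$ and $\varepsilon$. For each $n$, choose a counterexample $(G,A)=(G_n,A_n)$.

In $\operatorname{Cay}(G,A)$, a left vertex $g$ has neighbourhood $gA$. Deleting the last entry of each ladder shows that $\ell_k(G,G)<1/n$. By Lemma 1, along a subsequence there are a fixed integer $m$, sets $X\subseteq G$ and numbers $\eta=o(1)$ such that
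$$\mu(X)\ge1/m,\qquad \mu(xA\triangle x'A)\le\eta\quad\text{for all }x,x'\in X.$$
Put $\|g\|=\mu(A\triangle gA)$. Translation invariance gives $\|gh\|\le\|g\|+\|h\|$. It also gives $\|s\|\le\eta$ for every $s$ in the symmetric set $S=X^{-1}X$.

**The subgroup.** Let $K$ be the subgroup generated by $S$. Its index is at most $m$, since $|S|\ge|X|$.

Given $g\in K$, take a shortest expression $g=s_1\cdots s_r$ with $s_i\in S$, and put $g_i=s_1\cdots s_i$ for $0\le i\le r$. If $g_iX^{-1}$ meets $g_jX^{-1}$, then $g_i^{-1}g_j\in S$, so $|i-j|\le1$ by minimality. The sets $g_iX^{-1}$ with $i$ even are therefore disjoint. Each has measure at least $1/m$, so $r<2m$. Thus
$$\|g\|\le2m\eta\qquad\text{for all }g\in K.$$
Let $H$ be the kernel of the action of $G$ on $G/K$. Then $H$ is normal, $H\subseteq K$, and $[G:H]\le m!$.

**The union of cosets.** For each coset $C$ of $H$, let $\alpha_C=|A\cap C|/|H|$. Let $B$ be the union of the cosets with $\alpha_C\ge\frac12$.

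Choose $x\in G$ and $h\in H$ uniformly and independently. Given the coset $C$ containing $x$, the points $x$ and $h^{-1}x$ are independent and uniform in $C$. Exactly one of them lies in $A$ if and only if $x\in A\triangle hA$. Hence
$$\mu(A\triangle B)=\mathbb E_C\min(\alpha_C,1-\alpha_C)\le\mathbb E_C\,2\alpha_C(1-\alpha_C)=\mathbb E_{h\in H}\|h\|\le2m\eta.$$

It follows that $|A\triangle B|\le2m\cdot m!\cdot\eta\,|H|$. For large $n$ in the subsequence, we have both $m!\le n$ and $2m\cdot m!\cdot\eta<\varepsilon$. Then $(G_n,A_n)$ is not a counterexample. This contradiction proves Theorem A. ∎

## 4. Supplement: the Cantor–Bendixson theorem

We recall the setting of [6]. Work in a monster model, with automorphism-invariant ideals $I_x$ and $I_y$ of definable sets in the variables $x$ and $y$. Both are assumed to be $S_1$: if $(c_i)$ is indiscernible and $\chi(u,c_0)\wedge\chi(u,c_1)$ lies in the ideal, then so does $\chi(u,c_0)$.

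A partial type is *wide* if it implies no formula in the relevant ideal. A tuple is *wide over $D$* if its type over $D$ is wide. A sequence is *independent* over a model $M$ if each term is wide over $M$ together with the earlier terms. A formula $\varphi(x,y)$ is *$I$-stable of ladder $k$* if no half-graph of height $k$ for $\varphi$, read forwards or backwards, is independent over a model.

Fix a model $M$, and let $\mathrm w_M$ be the set of $y$-tuples that are wide over $M$. As in [6, Definition 4.4], let $\mathfrak X_{\varphi,M}$ be the space of wide complete $\varphi$-types over $\mathrm w_M$.

**Theorem C.** *If $\varphi$ is $I$-stable of ladder $k$, then $\mathfrak X_{\varphi,M}$ is compact, Hausdorff and zero-dimensional, and has Cantor–Bendixson rank at most $2^k-2$.*

Here "rank at most $r$" means that the $(r+1)$-st derivative is empty, so the empty space has rank $-1$. The bound comes from the following analogue of Lemma 1.

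**Lemma 2.** *Let $Y$ be a set, and give $\mathcal F\subseteq2^Y$ the product topology. If the graph joining each $F\in\mathcal F$ to its elements has no $k$-ladder, then $\mathcal F$ has rank at most $2^k-2$.*

*Proof.* We use induction on $k$. The assertion is trivial for empty $\mathcal F$, which covers $k=0$. Otherwise fix $F_0\in\mathcal F$. Let $\mathcal F^+$ and $\mathcal F^-$ be the families of traces of $\mathcal F$ on $Y^+=F_0$ and $Y^-=Y\setminus F_0$.

For $b\in Y^+$, the open set $\{F\in\mathcal F^+:b\notin F\}$ has no $(k-1)$-ladder, since we could lift one to $\mathcal F$ and write $F_0,b$ in front of it. So it has rank at most $2^{k-1}-2$. These open sets cover all of $\mathcal F^+$ except the single point $Y^+$. Hence $\mathcal F^+$ has rank at most $2^{k-1}-1$. By complementation, so does $\mathcal F^-$.

Now $\mathcal F$ embeds in $\mathcal F^+\times\mathcal F^-$. The rank of a point of this product is at most the sum of the ranks of its coordinates, because all other points in a small enough neighbourhood have a strictly smaller sum. ∎

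It remains to show that $\mathfrak X_{\varphi,M}$ has no ladder. The next two lemmas are known, and we include their proofs to keep the argument complete. For Lemma 3, see [8, Lemma 2.10], [10, Remark 2.1] and [6, Lemma 2.6]. The proof of Lemma 4 follows [11, Theorem 4.11] and [6, Theorem 3.3].

We use two immediate consequences of the definitions.

**(E)** A wide partial type over a small set has a realization that is wide over any given small set $D$. To see this, add the negations of all formulas over $D$ in the ideal, and use compactness.

**(S)** If $\pi(u,v)$ is a partial type over $M$, the sequence $(c_i)$ is $M$-indiscernible, and $\pi(u,c_0)$ is wide, then $\bigcup_i\pi(u,c_i)$ is wide. For two terms, apply $S_1$ to finite conjunctions from $\pi$. Then repeatedly group the sequence into consecutive pairs.

**Lemma 3.** *Let $\Phi(u,v)$ be a partial type over $M$, where $\{u,v\}=\{x,y\}$. Suppose that $c_1,\dots,c_r$ are independent over $M$ and have the same type over $M$. If $\Phi(u,c_1)$ is wide, then so is $\bigcup_{i\le r}\Phi(u,c_i)$.*

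*Proof.* We use induction on $r$, and may assume $r\ge2$. Put $d=(c_1,\dots,c_{r-1})$ and $\Psi(u,d)=\bigcup_{i<r}\Phi(u,c_i)$. Let $R(e,f)$ mean that $\Phi(u,e)\cup\Psi(u,f)$ is wide. This depends only on $\operatorname{tp}(ef/M)$. We know $R(c_1,d)$ and want $R(c_r,d)$. By (S):

$(*)$ If $(e_i,f_i)_i$ is $M$-indiscernible and $R(e_0,f_0)$ holds, then $R(e_i,f_j)$ holds for all $i,j$.

Take a global coheir of $\operatorname{tp}(c_1d/M)$, and let $\mathfrak s$ be its restriction to the variables of $d$. Applying $(*)$ to a Morley sequence of the coheir shows that $R(e,f)$ holds whenever $e\equiv_Mc_1$ and $f\models\mathfrak s|Me$.

Now recursively choose $e_i\equiv_Mc_1$ with $e_if_j\equiv_Mc_rd$ for all $j<i$, and then choose $f_i\models\mathfrak s|Me_{\le i}f_{<i}$. The choice of $e_i$ is possible by (S), since $\operatorname{tp}(c_r/Md)$ is wide and $(f_j)_{j<i}$ begins a Morley sequence of $\mathfrak s$.

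The type $\operatorname{tp}(e_if_i/M)$ is independent of $i$ and satisfies $R$. For $j<i$, we have $\operatorname{tp}(e_if_j/M)=\operatorname{tp}(c_rd/M)$. By Ramsey's theorem and compactness, we may make $(e_i,f_i)_i$ indiscernible over $M$ while keeping these two types. Then $(*)$ gives $R(e_1,f_0)$, and hence $R(c_r,d)$. ∎

**Lemma 4.** *Let $\varphi$ be $I$-stable of ladder $k$, and let $p(x),q(y)$ be wide complete types over $M$. Then $\varphi(a,b)$ has the same truth value for all $a\models p$ and $b\models q$ that are independent over $M$ in either order.*

*Proof.* Both orders occur, by (E). So if the lemma fails, some $\psi\in\{\varphi,\neg\varphi\}$ holds on a pair with $b$ wide over $Ma$, and fails on a pair with $a$ wide over $Mb$. By invariance, $q(y)\cup\{\psi(a,y)\}$ is wide for every $a\models p$, and $p(x)\cup\{\neg\psi(x,b)\}$ is wide for every $b\models q$.

Using Lemma 3 and (E), choose successively an $M$-independent sequence $a_0,b_1,a_1,\dots,b_k,a_k$, with $a_i\models p$ and $b_j\models q$, such that $\psi(a_i,b_j)$ holds if and only if $i<j$. If $\psi=\varphi$, deleting $a_k$ leaves a half-graph for $\varphi$. If $\psi=\neg\varphi$, deleting $a_0$ leaves a half-graph for $\varphi$ read backwards. Either outcome contradicts $I$-stability. ∎

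*Proof of Theorem C.* Identify $\mathfrak p\in\mathfrak X_{\varphi,M}$ with $\{b\in\mathrm w_M:\varphi(x,b)\in\mathfrak p\}$. Wideness is checked on finite conjunctions, so $\mathfrak X_{\varphi,M}$ is a closed subspace of $2^{\mathrm w_M}$. It is therefore compact, Hausdorff and zero-dimensional.

Suppose it has a $k$-ladder. Then there are $\mathfrak p_1,\dots,\mathfrak p_k\in\mathfrak X_{\varphi,M}$ and $b_1,\dots,b_k\in\mathrm w_M$ such that $\varphi(x,b_j)\in\mathfrak p_i$ if and only if $i\le j$. By (E), choose $a_i$ realizing the restriction of $\mathfrak p_i$ to $b_1,\dots,b_k$ and wide over $Mb_1\dots b_k$.

By (E) again, choose an $M$-independent sequence $a'_1,b'_1,\dots,a'_k,b'_k$ with $a'_i\equiv_Ma_i$ and $b'_j\equiv_Mb_j$. Lemma 4 gives
$$\varphi(a'_i,b'_j)\iff\varphi(a_i,b_j)\iff i\le j,$$
contradicting $I$-stability. So there is no $k$-ladder, and Lemma 2 gives the rank bound. ∎
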